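\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Mdim}{M.dim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hyp}{hyp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title{Sparse Beltrami coefficients and integral means:\\ a short proof using an explicit weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ivrii's bound for the dimension of a quasicircle whose Beltrami coefficient is supported on well-separated horoballs. After multiplication by an explicit weight, $|(f')^p|$ satisfies a pointwise differential inequality, and the bound follows from Green's formula. The constants are explicit, and the admissible range of dilatations no longer shrinks as the separation grows. The same weight handles the analogous problem for the Feynman-Kac formula.
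\end{abstract}

\section{Introduction}

Given a Beltrami coefficient $\mu$ with $\|\mu\|_\infty \le k<1$, write $\tilde w^\mu$ for the quasiconformal map with dilatation $\mu$ that fixes $0$, $1$ and $\infty$. By a theorem of S.~Smirnov \cite{smirnov}, the quasicircle $\tilde w^\mu(\mathbb S^1)$ has dimension at most $1+k^2$. In \cite{sparse}, O.~Ivrii showed that the dimension is much closer to $1$ when the support of $\mu$ is sparse.

To state his result, give the unit disk the hyperbolic metric of density $\rho(z) = 2/(1-|z|^2)$. A {\em garden} with separation $R>0$ is a countable union of horoballs
\begin{equation}
\label{eq:garden}
\mathcal G = \bigcup_j B_j \subset \mathbb D, \qquad d_{\mathbb D}(B_i,B_j) > R \quad \text{for } i \ne j.
\end{equation}
Since horocycles have zero area, we may take the horoballs to be open. If $\mu$ is defined on $\mathbb D$, its reflection $\mu^+$ in the unit circle vanishes on $\mathbb D$ and satisfies $|\mu^+(1/\overline w)| = |\mu(w)|$. Below, $\Mdim$ stands for the upper Minkowski dimension.

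\begin{theorem}
\label{dim-thm}
Let $\mathcal G$ be a garden with separation $R$ and let $|\mu| \le \chi_{\mathcal G}$.

{\em (i)} For every $c>0$, there is a constant $C$, depending only on $c$, such that
$$
\Mdim \tilde w^{k\mu^+}(\mathbb S^1) \le 1 + Ce^{-R/2}k^2, \qquad 0 \le k < \min\Bigl(0.49, \frac{c}{2R}\Bigr).
$$

{\em (ii)} If $0 \le k \le 1/33$, this bound holds with $C = 300$, whatever the value of $R$.
\end{theorem}

Part (i) is \cite[Theorem 1.1]{sparse}. Part (ii) removes the requirement that $kR$ be bounded.

\subsection{Integral means spectra}

The {\em integral means spectrum} of a conformal map $f:\mathbb D \to \mathbb C$ is
$$
\beta_f(p) = \limsup_{r \to 1^-} \frac{\log \int_0^{2\pi} |f'(re^{i\theta})^p|\, d\theta}{\log \frac{1}{1-r}}, \qquad p \in \mathbb C.
$$
As in \cite{sparse}, we pass from integral means to dimension by a classical formula \cite[Corollary 10.18]{Pomm}: if $f(\mathbb D)$ is a bounded quasidisk, then
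\begin{equation}
\label{eq:pomm}
\beta_f(d) = d-1, \qquad \text{where } d = \Mdim f(\mathbb S^1) \in [1,2].
\end{equation}
Theorem \ref{dim-thm} is therefore a consequence of the following estimate, whose last assertion is \cite[Theorem 1.2]{sparse}.

\begin{theorem}
\label{means-thm}
Let $\mathcal G$ and $\mu$ be as above. For $0 \le k<1$ and $p \in \mathbb C$, set $f = \tilde w^{k\mu^+}$ and $a = 4k|p|/(1-k)$. Then $\beta_f(p) \le a^2$, and
\begin{equation}
\label{eq:means}
\beta_f(p) \le 4e^{-R/2}a^2 \qquad \text{if } a \le 1/4.
\end{equation}
In particular, for every $c>0$,
\begin{equation}
\label{eq:means2}
\beta_f(p) \le 256\, e^{16c} \cdot e^{-R/2}k^2|p|^2 \qquad \text{if } k<0.49 \text{ and } k|p|<c/R.
\end{equation}
\end{theorem}

The proof runs as follows. We attach to the garden two explicit functions $\sigma$ and $\psi$. The first controls the non-linearity $n_f = f''/f'$, in the sense that $|n_f/\rho| \le \frac{4k}{1-k}\,\sigma$. The second satisfies $\Delta_{\hyp}\psi \le e^{-R/2} - \sigma^2$, where $\Delta_{\hyp} = \rho^{-2}\Delta$. When we take the Laplacian of $|(f')^p|\,e^{4a^2\psi}$, the term $-\sigma^2$ absorbs the non-linearity, and only a multiple of $e^{-R/2}$ is left.

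\subsection{Growth of solutions with sparse potentials}

Ivrii also considers a parabolic version of the problem. Let $X_t$ be hyperbolic Brownian motion, with generator $\frac12\Delta_{\hyp}$, and let $dA_{\hyp} = \rho^2 dA$. Fix a bounded, compactly supported function $u_0 \ge 0$ with positive integral. For a bounded potential $V \ge 0$, the Feynman-Kac solution of $\partial_t u = \frac12\Delta_{\hyp}u + Vu$ and its {\em Lyapunov exponent} are
$$
u_t(x) = \mathbb E_x\biggl\{u_0(X_t)\exp\int_0^t V(X_s)\,ds\biggr\}, \qquad
\beta_V = \limsup_{t\to\infty}\frac1t\log\int_{\mathbb D}u_t\,dA_{\hyp}.
$$

\begin{theorem}
\label{fk-thm}
If $V = \chi_{\mathcal G}$, then $\beta_{pV} \le 8e^{-R/2}p$ for $0 \le p \le 1/32$.
\end{theorem}

This corresponds to \cite[Theorem 1.3]{sparse}. The bound there is printed with $p^2$ on the right, and should be read as a statement about the potential $p^2V$; see the remark in Section \ref{sec:FK}.

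\subsection{Earlier work and remarks}

The idea of bounding the dimension of a quasicircle through a differential inequality for integral means is due to J.~Becker and Ch.~Pommerenke \cite{BP}. Ivrii applied it to gardens of thickened geodesics in \cite{qcdim}. For horoballs, \cite{sparse} contains two proofs, one using Brownian motion and a shorter one in the style of \cite{BP}. Both need a refinement of E.~Dyn'kin's estimate \cite{dynkin}, obtained from K.~Astala's area distortion theorem \cite{astala}. Both then prove a non-concentration estimate by cutting a neighbourhood of each horoball into shells and freezing $|(f')^p|$ across them. The condition $k|p|<c/R$ comes from this last step. We know of no other proof.

From \cite{sparse}, we keep the reduction to integral means, the enlarged horoballs $B_j^*$ and the view of $|n_f/\rho|^2$ as a potential. The weight $\psi$ takes the place of the non-concentration estimate. Bounding a growth rate by means of a positive supersolution is a standard device, see for example \cite{sullivan}; what we add is the choice of $\sigma$ and $\psi$.

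In place of the theorems of Dyn'kin and Astala, we use Bieberbach's square root transform and the area method, in the form used for maps with quasiconformal extensions by O.~Lehto \cite{lehto} and R.~K\"uhnau; see also \cite{LT}. A related estimate for the Schwarzian derivative appears in the work of Astala and M.~Zinsmeister \cite{AZ}. The inequality that we need is proved in full in Appendix \ref{sec:area}.

\section{Background on horoballs}
\label{sec:horoballs}

Throughout, $|E|$ is the Euclidean area of $E$, $\nabla$ is the Euclidean gradient, and
$$
\varepsilon = e^{-R/2}, \qquad \delta = \frac{\varepsilon}{1+\varepsilon}, \qquad \phi_z(w) = \frac{w-z}{1-\overline z w}.
$$
For each $j$, choose a conformal map $\tau_j$ of $\mathbb D$ onto the upper half-plane which takes $B_j$ to $\{\im \zeta>1\}$, and put $P_j = \im \tau_j$. Then
\begin{equation}
\label{eq:height}
B_j = \{P_j>1\}, \qquad \Delta P_j = 0, \qquad |\nabla P_j| = \rho P_j.
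\end{equation}
The horoball $B_j^* = \{P_j>\varepsilon\}$ is the open $R/2$-neighbourhood of $B_j$, so the $B_j^*$ are pairwise disjoint. Set
$$
P = \begin{cases} P_j & \text{on } B_j^*,\\ \varepsilon & \text{on } \mathbb D\setminus\bigcup_j B_j^*,\end{cases}
\qquad\qquad \sigma = \frac{P}{1+P}.
$$
Thus $P \ge \max(\varepsilon,P_j)$ for all $j$, and $\delta\le\sigma<1$.

\subsection{The area of the garden}

The function $\sigma$ measures how large the garden looks from a given point:

\begin{lemma}
\label{area-lemma}
For every $z\in\mathbb D$, we have $|\phi_z(\mathcal G)| \le 4\pi\sigma(z)^2$.
\end{lemma}

\begin{proof}
The function $P_j\circ\phi_z^{-1}$ is a multiple of a Poisson kernel, namely
$$
P_j\circ\phi_z^{-1}(w) = P_j(z)\,\frac{1-|w|^2}{|\xi-w|^2} \qquad \text{for some } \xi \in \mathbb S^1.
$$
The set where it exceeds $t>0$ is a disk of radius $P_j(z)/(t+P_j(z))$. Hence the ratio of the radii of $\phi_z(B_j)$ and $\phi_z(B_j^*)$ is
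$$
\frac{\varepsilon+P_j(z)}{1+P_j(z)} \,\le\, \frac{\varepsilon+P(z)}{1+P(z)} \,\le\, 2\sigma(z).
$$
Since the disks $\phi_z(B_j^*)\subset\mathbb D$ are disjoint, their areas add up to at most $\pi$.
\end{proof}

\subsection{The weight}

We say that a function is $C^{1,1}$ if it is $C^1$ and its gradient is locally Lipschitz. Inequalities for the Laplacian of such a function are meant almost everywhere.

\begin{lemma}
\label{weight-lemma}
The function $\psi = \log(1+P)-\delta\log P$ is $C^{1,1}$ on $\mathbb D$ and satisfies
\begin{equation}
\label{eq:weight}
\psi\ge0, \qquad |\nabla\psi|\le\rho\,\sigma, \qquad \Delta_{\hyp}\psi\le\delta-\sigma^2.
\end{equation}
\end{lemma}

\begin{proof}
For $x>0$, let $\Phi(x) = \log(1+x)-\delta\log x$. We have $\Phi\ge0$ because $x^\delta\le1+x$, and
$$
x\,\Phi'(x) = \frac{x}{1+x}-\delta, \qquad x^2\,\Phi''(x) = \delta-\Bigl(\frac{x}{1+x}\Bigr)^2.
$$
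As $\Phi'(\varepsilon)=0$, the function $h(x) = \Phi(\max(x,\varepsilon))-\Phi(\varepsilon)$ is $C^{1,1}$. A horoball that meets $\{|z|\le r\}$ has diameter at least $1-r$, so by disjointness only finitely many $B_j^*$ do. The sum $\psi = \Phi(\varepsilon)+\sum_j h(P_j)$ is therefore locally finite, and $\psi$ is $C^{1,1}$.

On $B_j^*$, the chain rule and (\ref{eq:height}) give
$$
|\nabla\psi|/\rho = P\,\Phi'(P) = \sigma-\delta, \qquad \Delta_{\hyp}\psi = P^2\,\Phi''(P) = \delta-\sigma^2.
$$
Outside the closures of the $B_j^*$, the function $\psi$ is constant, while $\delta-\sigma^2 = \delta-\delta^2>0$. On the horocycles $\partial B_j^*$, which have zero area, $\nabla\psi=0$.
\end{proof}

\section{Feynman-Kac formula}
\label{sec:FK}

The parabolic problem shows the role of the weight most plainly, so we treat it first. Nothing in this section is needed for Theorems \ref{dim-thm} and \ref{means-thm}.

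\begin{proof}[Proof of Theorem \ref{fk-thm}]
Let $\kappa = 16p\le1/2$ and $W = e^{\kappa\psi}\ge1$. Since $\sigma>1/2$ on $\mathcal G$, Lemma \ref{weight-lemma} gives
$$
\frac{\Delta_{\hyp}W}{2W} \,\le\, \frac{\kappa\delta-\kappa(1-\kappa)\sigma^2}{2} \,\le\, 8p\delta-4p\sigma^2 \,\le\, 8p\delta-pV.
$$
It\^o's formula holds for $C^{1,1}$ functions of a locally non-degenerate diffusion \cite[Section 2.10]{krylov}. It shows that
$$
W(X_t)\exp\biggl(p\int_0^tV(X_s)\,ds-8p\delta t\biggr)
$$
is a positive local supermartingale, and hence a supermartingale. As $W \ge 1$, we get $\mathbb E_x\exp\int_0^t pV(X_s)\,ds\le W(x)e^{8p\delta t}$. Brownian motion is reversible with respect to $A_{\hyp}$, so the solution with potential $pV$ has total mass
\begin{equation}
\label{eq:mass}
\int_{\mathbb D}u_t\,dA_{\hyp} = \int_{\mathbb D}u_0(x)\,\mathbb E_x\biggl\{\exp\int_0^t pV(X_s)\,ds\biggr\}\,dA_{\hyp}(x).
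\end{equation}
This is at most $e^{8p\delta t}\int u_0W\,dA_{\hyp}$, and $\delta<e^{-R/2}$.
\end{proof}

\begin{remark}
The dependence on $p$ cannot be quadratic. Take a hyperbolic surface of finite area with a cusp, and let $\mathcal G$ be the lift of a horocyclic neighbourhood of the cusp, small enough for (\ref{eq:garden}) to hold. Let $m>0$ be the proportion of the area that this neighbourhood occupies. Brownian motion equidistributes on the surface, so $\mathbb E_xV(X_s)\to m$ as $s\to\infty$. Jensen's inequality applied to (\ref{eq:mass}) then gives $\beta_{pV}\ge mp$.
\end{remark}

\section{A weighted Becker-Pommerenke argument}
\label{sec:BP}

\subsection{Growth of circular means}

The following lemma is a form of the differential inequality used in \cite{BP}.

\begin{lemma}
\label{growth-lemma}
Suppose that $W>0$ is $C^{1,1}$ on $\mathbb D$ and that $\Delta_{\hyp}W\le\lambda W$ for a constant $\lambda\ge0$. Then
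$$
M(r) := \int_0^{2\pi}W(re^{i\theta})\,d\theta \,\le\, M(0)\,(1-r)^{-\lambda}, \qquad 0 \le r<1.
$$
\end{lemma}

\begin{proof}
Put $M^*(r) = \max_{0\le s\le r}M(s)$. By Green's formula,
$$
rM'(r) = \int_{|z|<r}\Delta W\,dA \,\le\, \lambda\int_0^r\frac{4s\,M(s)}{(1-s^2)^2}\,ds \,\le\, \lambda M^*(r)\,\frac{2r^2}{1-r^2}.
$$
Thus $M'(r)\le\lambda M^*(r)/(1-r)$, and so $M^*(r)\le M(0)+\lambda\int_0^r M^*(s)\,\frac{ds}{1-s}$. Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{Sparse conformal mappings}

\begin{proof}[Proof of Theorem \ref{means-thm}]
By Lemma \ref{nonlinearity-lemma} from the appendix and Lemma \ref{area-lemma},
\begin{equation}
\label{eq:nbound}
\biggl|\frac{n_f}{\rho}(z)\biggr| \,\le\, \frac{2k}{1-k}\biggl(\frac{|\phi_z(\mathcal G)|}{\pi}\biggr)^{1/2} \,\le\, \frac{4k}{1-k}\,\sigma(z).
\end{equation}
The harmonic function $v = \re(p\log f')$ therefore satisfies $|\nabla v| = |p\,n_f|\le a\rho\,\sigma$. For $\kappa\ge0$, consider
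$$
W = e^{v+\kappa\psi} \,\ge\, |(f')^p|.
$$
By Lemma \ref{weight-lemma},
\begin{equation}
\label{eq:key}
\frac{\Delta_{\hyp}W}{W} \,=\, \kappa\,\Delta_{\hyp}\psi+\frac{|\nabla v+\kappa\nabla\psi|^2}{\rho^2} \,\le\, \kappa\delta+\bigl[(a+\kappa)^2-\kappa\bigr]\sigma^2.
\end{equation}
For $\kappa=0$, the right side is at most $a^2$, so Lemma \ref{growth-lemma} gives $\beta_f(p)\le a^2$. If $a\le1/4$, take $\kappa = 4a^2$. Then $\kappa\le a$, so $(a+\kappa)^2\le4a^2 = \kappa$ and the bracket in (\ref{eq:key}) is non-positive. Lemma \ref{growth-lemma} now gives $\beta_f(p)\le4a^2\delta$, which proves (\ref{eq:means}).

Finally, suppose that $k<0.49$ and $k|p|<c/R$. Then $a\le8k|p|$. If $a\le1/4$, then (\ref{eq:means2}) follows from (\ref{eq:means}). Otherwise $k|p|>1/32$, so $R<32c$ and
$$
\beta_f(p) \,\le\, a^2 \,\le\, 64\,e^{16c}\cdot e^{-R/2}k^2|p|^2. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim-thm}]
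Take $p = d = \Mdim f(\mathbb S^1)\le2$, so that $\beta_f(p) = d-1$ by (\ref{eq:pomm}). In (i), we have $kd<c/R$, and (\ref{eq:means2}) gives the claim with $C = 1024\,e^{16c}$. In (ii), we have $a\le8k/(1-k)\le33k/4\le1/4$, and (\ref{eq:means}) gives the claim because $33^2/4<300$.
\end{proof}

\appendix

\section{An area estimate for the non-linearity}
\label{sec:area}

\begin{lemma}
\label{nonlinearity-lemma}
Let $G\subset\mathbb D$ be measurable. Suppose $f:\mathbb C\to\mathbb C$ is a quasiconformal map whose dilatation has modulus at most $k<1$ and vanishes outside $\{1/\overline w: w\in G\}$. Then
$$
\biggl|\frac{n_f}{\rho}(z)\biggr| \,\le\, \frac{2k}{1-k}\biggl(\frac{|\phi_z(G)|}{\pi}\biggr)^{1/2}, \qquad z\in\mathbb D.
$$
\end{lemma}

\begin{proof}
Fix $z \in \mathbb D$, and write $s = 1-|z|^2$ and $\nu = (n_f/\rho)(z) = s\,n_f(z)/2$. The map
$$
F(\eta) = \frac{s f'(z)}{f(z+s/\eta)-f(z)}
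$$
is obtained by composing $f$ on both sides with M\"obius transformations. It fixes $0$, because $f(\infty)=\infty$. The Taylor expansion of $f$ at $z$ shows that $F(\eta) = \eta-\nu+\mathcal O(1/\eta)$ near infinity. The equation $z+s/\eta = 1/\overline w$ is equivalent to
$$
\overline\eta \,=\, \frac{sw}{1-\overline zw} \,=\, z+\phi_z(w).
$$
Hence the dilatation of $F$ vanishes outside a set $E$ that is congruent to $\phi_z(G)$.

Since $F$ fixes $0$ and $\infty$, it lifts under $\zeta\mapsto\zeta^2$ to a quasiconformal map of the plane
$$
\sqrt{F(\zeta^2)} = \zeta+g(\zeta), \qquad g(\zeta) = -\frac{\nu}{2\zeta}+\mathcal O(\zeta^{-3}) \quad \text{near } \infty.
$$
The dilatation of the lift has modulus at most $k$ and vanishes outside the bounded set $E' = \{\zeta:\zeta^2\in E\}$. In other words,
\begin{equation}
\label{eq:beltrami}
|\overline\partial g|\le k\,\chi_{E'}\,|1+\partial g|.
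\end{equation}
Among sets of a given area, the integral of $1/|\eta|$ is largest over the disk centered at the origin. Therefore
\begin{equation}
\label{eq:sqrt-area}
|E'| \,=\, \frac12\int_E\frac{dA(\eta)}{|\eta|} \,\le\, \sqrt{\pi|E|}.
\end{equation}
The function $g$ belongs to $W^{1,2}_{\mathrm{loc}}(\mathbb C)$ and is holomorphic near infinity. Stokes' theorem on large disks gives
\begin{align*}
\int_{\mathbb C}\overline\partial g\,dA &= \lim_{r\to\infty}\frac1{2i}\oint_{|\zeta|=r}g\,d\zeta = -\frac{\pi\nu}{2},\\
\int_{\mathbb C}\bigl(|\partial g|^2-|\overline\partial g|^2\bigr)\,dA &= \lim_{r\to\infty}\frac1{2i}\oint_{|\zeta|=r}\overline g\,dg = 0.
\end{align*}
By the second identity and (\ref{eq:beltrami}), we have $\|\overline\partial g\|_2\le k|E'|^{1/2}+k\|\overline\partial g\|_2$. The first identity, the Cauchy-Schwarz inequality and (\ref{eq:sqrt-area}) now give
$$
\frac{\pi|\nu|}{2} \,\le\, |E'|^{1/2}\,\|\overline\partial g\|_2 \,\le\, \frac{k}{1-k}\,|E'| \,\le\, \frac{k}{1-k}\sqrt{\pi|E|}.
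$$
As $|E| = |\phi_z(G)|$, this is the required inequality.
\end{proof}

\end{document}
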